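\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\Perm}{{\rm Perm}}
\newcommand{\Ver}{{\rm Vert}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Wa}{W_{\rm aff}}
\newcommand{\tW}{\widetilde W}
\newcommand{\ba}{{\bf a}}
\newcommand{\cP}{\mathcal P}
\newcommand{\ta}{\tilde\alpha}

\title{Sharp vertexwise criteria for admissibility of alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

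\begin{abstract}
Haines and He described the admissible set $\Adm^J(\mu)$ by an obtuse cone condition at each vertex of a facet. For every root system, every dominant coweight $\mu$ and every parahoric level $J$, we determine exactly at which vertices this condition can be weakened to the convex hull condition of Kottwitz and Rapoport. In particular we find all cases in which $\Adm^J(\mu)=\Perm^J(\mu)$. We also prove that $\Perm^J(\mu)=W_J\Perm(\mu)W_J$ always holds, which answers a question of Rapoport.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $R$ be an irreducible reduced root system with Weyl group $W$, affine Weyl group $\Wa$ and base alcove $\ba$. Let $\mu$ be a dominant coweight and let $\cP_\mu$ be the convex hull of $W\mu$. Motivated by local models of Shimura varieties, Kottwitz and Rapoport \cite{KR} considered two subsets of $\Wa t_\mu$. An element $x$ lies in $\Adm(\mu)$ if $x\le t_{w\mu}$ in the Bruhat order for some $w\in W$. It lies in $\Perm(\mu)$ if $x(a)-a\in\cP_\mu$ for all vertices $a$ of $\ba$. They showed that $\Adm(\mu)\subseteq\Perm(\mu)$ and asked when the two sets agree. The same question arises for the parahoric versions $\Adm^J(\mu)\subseteq\Perm^J(\mu)$ of \cite[\S3]{Ra}.

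Equality is known in type $A$ and for multiples of the minuscule coweight in type $C$ \cite{KR,HN}, also at parahoric level \cite{Go}. Smithling proved it for minuscule coweights in types $B$ and $D$ \cite{Sm1}, and for $(1^{(s)},0^{(n-s)})$ in type $C$ \cite{Sm2}. For the latter coweights in types $B$ and $D$, he proved equality when $s\le2$ and found counterexamples for larger $s$ \cite{Sm3}. Haines and Ng\^o \cite{HN} showed that equality fails for very regular $\mu$ in rank $\ge4$ outside type $A$. Sauermann \cite{Sau} showed that it fails for the minuscule coweights of $E_6$ and $E_7$. Schremmer \cite[\S4]{Sch} showed that it holds for all $\mu$ simultaneously just in types $A_n$, $B_2$, $C_3$ and $G_2$.

The main theorem of Haines and He \cite{HH} gives a description of $\Adm^J(\mu)$ which is always valid, by imposing a stronger condition at every vertex. There is also a numerical criterion in terms of the quantum Bruhat graph \cite{Sch}, recently applied to local models in \cite{LRVW}. These results leave open at which vertices, for a given $\mu$, the stronger condition is needed. This article settles that question, and with it the question of Kottwitz and Rapoport.

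\subsection{The notion of a convex vertex}
Let $p$ be a point of the apartment. A \emph{step} is a move
$$p\longrightarrow p+t\alpha^\vee,\qquad\text{where }\alpha\in R_+,\quad t>0,\quad t+\langle\alpha,p\rangle\in\ZZ.$$
Thus a step is an affine reflection which moves $p$ in the direction of a positive coroot. Write $p\uparrow q$ if a finite, possibly empty, sequence of steps leads from $p$ to $q$. For $x\in\Wa t_\mu$ and a vertex $a$ of $\ba$, consider the conditions
\begin{itemize}
\item[$(B_a)$] $w^{-1}x(a)\uparrow w^{-1}a+\mu$ for all $w\in W$;
\item[$(C_a)$] $x(a)-a\in\cP_\mu$.
\end{itemize}
In the notation of \cite{HH}, the first says that $x(a)$ lies in all the obtuse cones $B(t_{w\mu}(a),w)$. It implies the second.

For a proper subset $J$ of the set $S_{\rm aff}$ of simple affine reflections, let $W_J$ be the group it generates and $\ba_J$ the face of $\ba$ fixed by $W_J$. Put $\Adm^J(\mu)=W_J\Adm(\mu)W_J$.

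\begin{defn}
\begin{enumerate}
\item A vertex $a$ is \emph{$\mu$-convex} if $(C_a)$ implies $(B_a)$ for all $x\in\Wa t_\mu$.
\item For $T\subseteq\Ver(\ba_J)$, let $\Perm^{J,T}(\mu)$ be the set of $x\in\Wa t_\mu$ satisfying $(C_a)$ for all $a\in\Ver(\ba_J)$ and $(B_a)$ for all $a\in T$.
\end{enumerate}
\end{defn}

For $T=\emptyset$ this set is $\Perm^J(\mu)$. For $T=\Ver(\ba_J)$ it equals $\Adm^J(\mu)$, by the theorem of Haines and He.

\subsection{Statement of main theorem}
We number the fundamental coweights $\omega_1,\dots,\omega_n$ as in \cite{Bou}. The vertices of $\ba$ are $a_0=0$ and $a_i=\omega_i/m_i$, where $\sum m_i\alpha_i$ is the highest root. We put $m_0=1$, so that $a_i$ is special exactly when $m_i=1$. Let $\supp(\mu)=\{j\mid\langle\alpha_j,\mu\rangle\neq0\}$.

\begin{theorem}\label{main}
Let $\mu$ be a dominant coweight.
\begin{enumerate}
\item Let $J\subsetneq S_{\rm aff}$ and $T\subseteq\Ver(\ba_J)$. Then $\Adm^J(\mu)=\Perm^{J,T}(\mu)$ if and only if every vertex of $\ba_J$ outside $T$ is $\mu$-convex.
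\item The vertex $a_i$ is $\mu$-convex if and only if $a_i$ is special, or $\mu=0$, or $(i,\mu)$ occurs in Table \ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
$R$ & $i$ & $\mu$\\ \hline
$B_n$, $n\ge3$ & $2\le i\le n-2$ & $\supp(\mu)\subseteq\{j,j+1\}$ for some $j<i$\\
 & $n-1,\ n$ & $\supp(\mu)\subseteq\{1,\dots,i\}$\\ \hline
$C_n$, $n\ge2$ & $1,\ n-1$ & all\\
 & $2\le i\le n-2$ & $\supp(\mu)\subseteq\{j,j+1\}$ for some $j$,\\
 & & or $\supp(\mu)\subseteq\{n-2,n-1,n\}$\\ \hline
$D_4$ & $2$ & $\supp(\mu)\subseteq\{2,j\}$ for some $j$\\
$D_n$, $n\ge5$ & $2\le i\le n-2$ & $\supp(\mu)\subseteq\{j,j+1\}$ for some $j<\min(i,n-i)$,\\
 & & or $\mu\in\{\omega_{n-1},\omega_n\}$\\ \hline
$E_6$ & $2,\ 3,\ 5$ & $\omega_1,\ \omega_2,\ \omega_6$\\ \hline
$E_7$ & $2$ & $\omega_1,\ \omega_2,\ \omega_7$\\
 & $1,\ 6$ & $\omega_1,\ \omega_7$\\ \hline
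$E_8$ & $1$ & $\omega_1,\ \omega_8$\\
 & $8$ & $\omega_8$\\ \hline
$F_4$ & $1$ & multiples of $\omega_1$\\
 & $3$ & $\omega_1$\\
 & $4$ & all\\ \hline
$G_2$ & $1,\ 2$ & all
\end{tabular}
\medskip
\caption{The non-special $\mu$-convex vertices $a_i$, for $\mu\ne0$.}\label{tab}
\end{table}

So there is a unique smallest set of vertices at which the obtuse cones must be kept, and the table determines it.

The theorem of Haines and He also says that the set cut out by the conditions $(B_a)$ at level $J$ comes from the one at Iwahori level. Rapoport \cite[after (3.11)]{Ra} asked whether this is true for the conditions $(C_a)$. Our second theorem says that it is, even when the permissible set is larger than the admissible set.

\begin{theorem}\label{lift}
For every dominant coweight $\mu$ and every $J\subsetneq S_{\rm aff}$,
$$\Perm^J(\mu)=W_J\,\Perm(\mu)\,W_J.$$
\end{theorem}

Here $W_J$ is needed on both sides; see Remark \ref{onesided}.

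\subsection{Outline of proof}
The proof of Theorem \ref{main} uses the results of \cite{HH} and needs no computer calculation. It has the following parts.
\begin{itemize}
\item If $a$ is not $\mu$-convex, some permissible element violates the obtuse cone condition at $a$ and nowhere else. This gives part (1). See Proposition \ref{indep}.
\item Convexity of a vertex amounts to a comparison between $\uparrow$ and the dominance order on its orbit. If it fails for $\mu$, it fails for $\mu+\nu$ for all dominant $\nu$. See Proposition \ref{test}.
\item With two exceptions in type $F_4$, the counterexamples we need come from centers of faces of $\cP_\mu$. See Lemma \ref{face}.
\item In the cases which remain we prove convexity directly. See \S\ref{classical} and \S\ref{exceptional}.
\end{itemize}
Theorem \ref{lift} is proved in \S\ref{lift_sec}, independently of the classification.

\subsection{Applications of main theorem}
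Taking $T=\emptyset$ decides when $\Adm^J(\mu)=\Perm^J(\mu)$. At Iwahori level, the table gives the following answer to the question of Kottwitz and Rapoport.

\begin{cor}
Let $\mu\ne0$. Then $\Adm(\mu)=\Perm(\mu)$ if and only if one of the following holds:
\begin{enumerate}
\item $R$ has type $A_n$ or $G_2$;
\item $R$ has type $B_n$ or $D_n$, and $\supp(\mu)\subseteq\{1,2\}$, up to triality in type $D_4$;
\item $R$ has type $C_n$, and $\supp(\mu)$ lies in $\{n-2,n-1,n\}$ or in some $\{j,j+1\}$;
\item $R$ has type $D_n$ and $\mu$ is minuscule.
\end{enumerate}
In particular, equality fails for every $\mu\neq0$ in types $E_6$, $E_7$, $E_8$ and $F_4$.
\end{cor}

In \S\ref{groups} we pass to arbitrary reductive groups and note a consequence for local models.

\section{Notation}

\subsection{}
We regard roots as linear forms on the space $V$ spanned by the coroots, and fix a $W$-invariant inner product $(\,,\,)$ on $V$. The coroot and coweight lattices are $Q^\vee\subseteq P^\vee$, so that $\Wa=Q^\vee\rtimes W$. Put $\tW=P^\vee\rtimes W$, and write $\bar x\in W$ for the linear part of $x\in\tW$. Let $Q^\vee_+$ be the monoid generated by the positive coroots. Write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is a non-negative \emph{real} combination of them. A vector $\lambda$ lies in $\cP_\mu$ if and only if $w\lambda\preceq\mu$ for all $w$. For dominant $\lambda$ it suffices that $\lambda\preceq\mu$.

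For $M\subseteq\{1,\dots,n\}$, let $R_M$ be the root subsystem with simple roots $\alpha_k$, $k\in M$. Its coroot and coweight lattices $Q_M^\vee\subseteq P_M^\vee$ are taken inside the span of its coroots. The orthogonal projection of $\mu$ to this span is denoted $\mu_M$; it lies in $P_M^\vee$.

\subsection{}\label{orbits}
We take $\ba=\{v\in V\mid 0<\langle\alpha,v\rangle<1\text{ for }\alpha\in R_+\}$. The simple affine roots $\ta_0,\dots,\ta_n$ satisfy $\ta_i(a_j)=\delta_{ij}/m_j$. They have vector parts $\alpha_i$ and reflections $s_i$. We identify $S_{\rm aff}$ with the set of nodes of the affine Dynkin diagram. For $a=a_i$ put $J_a=S_{\rm aff}-\{s_i\}$.

For $p\in V$, let $R_p=\{\alpha\in R\mid\langle\alpha,p\rangle\in\ZZ\}$. If $R_p$ has rank $n$, then $p\in\Wa a_i$ for a unique $i$. In this case the diagram of $R_p$ is the affine diagram with the node $i$ removed. Moreover $m_i$ is both the order of $p$ in $V/P^\vee$ and the index of $\ZZ R_p$ in $\ZZ R$.

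\subsection{}
We use the following two results of Haines and He. Their base alcove is antidominant; conjugation by the longest element of $W$ gives the statements for ours.

\begin{theorem}[\cite{HH}]\label{HH}
Let $J\subsetneq S_{\rm aff}$ and $x\in\Wa t_\mu$.
\begin{enumerate}
\item We have $\Adm^J(\mu)=\Adm(\mu)W_J=W_J\Adm(\mu)$. This set contains $x$ if and only if $(B_a)$ holds for all $a\in\Ver(\ba_J)$.
\item Let $w\in W$. Suppose that $x$ is minimal in $xW_J$, and that $w^{-1}(v'-v)$ is dominant for some $v\in\ba$, $v'\in x(\ba)$. If $w^{-1}x(a)\uparrow w^{-1}a+\mu$ for all $a\in\Ver(\ba_J)$, then $x\le t_{w\mu}$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Thm.~1.3]{HH}, the left-handed equality being obtained by taking inverses. Part (2) is \cite[Prop.~3.5]{HH}, as applied in the proof of \cite[Prop.~3.6]{HH}. Our hypothesis on $v'-v$ puts $x(\ba)$ in the acute cone $\mathcal C(\ba,w)$ required there; see the proof of \cite[Lem.~5.2]{HH}.

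\begin{lemma}\label{closed}
Each of $(B_a)$ and $(C_a)$ depends only on $W_{J_a}xW_{J_a}$. If it holds for $x$, it holds for all $y\le x$.
\end{lemma}

\begin{proof}
For $(B_a)$ this follows from Theorem \ref{HH}(1), since passing to minimal coset representatives preserves the Bruhat order. For $(C_a)$ it is due to Kottwitz and Rapoport; see \cite[(3.10) and Lem.~3.3]{Ra}.
\end{proof}

\section{On convex vertices}

\subsection{Independence of the vertices}

\begin{prop}\label{indep}
Suppose $a$ is not $\mu$-convex. Then some $x\in\Wa t_\mu$ satisfies $(C_a)$, violates $(B_a)$, and satisfies $(B_b)$ for every vertex $b\ne a$ of $\ba$.
\end{prop}

\begin{proof}
Among the elements satisfying $(C_a)$ and violating $(B_a)$, choose $x$ of minimal length. By Lemma \ref{closed}, $x$ is minimal in $W_{J_a}xW_{J_a}$. It is not admissible, so its length is positive. Hence $xs<x$, where $s$ is the simple reflection outside $J_a$.

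The element $xs$ satisfies $(C_a)$, and so it satisfies $(B_a)$ by the choice of $x$. By Theorem \ref{HH}(1), the coset $W_{J_a}xs$ contains an admissible element. For $u\in W_{J_a}$ we have $\ell(uxs)\ge\ell(ux)-1=\ell(u)+\ell(xs)$, so $xs$ is the minimal element of this coset. Therefore $xs$ is admissible. Since $x(b)=xs(b)$ for $b\neq a$, the element $x$ satisfies $(B_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If the vertices of $\ba_J$ outside $T$ are $\mu$-convex, the equality follows from Theorem \ref{HH}(1). If one of them is not, Proposition \ref{indep} gives an element of $\Perm^{J,T}(\mu)$ outside $\Adm^J(\mu)$.
\end{proof}

\subsection{Test pairs}
The relation $\uparrow$ is invariant under translation by $P^\vee$. Also
\begin{equation}\label{transl}
q-p\in Q_+^\vee\ \Longrightarrow\ p\uparrow q.
\end{equation}
Indeed, let $\alpha\in R_+$ and choose $t\in(0,1]$ with $t+\langle\alpha,p\rangle\in\ZZ$. Then $p\to p+t\alpha^\vee$ is a step, and if $t<1$ so is $p+t\alpha^\vee\to p+\alpha^\vee$ (compare \cite[Lem.~4.3]{HH}).

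\begin{defn}
A \emph{test pair} for $(a,\mu)$ is a pair $(p,q)$ with $q\in\tW a$, $p\in\Wa q$ and
$$\lambda:=\mu-(q-p)\in\cP_\mu.$$
We say that $\mu$ is \emph{excluded} at $a$ if $p\uparrow q$ fails for some test pair.
\end{defn}

Note that $p\preceq q$ for every test pair.

\begin{prop}\label{test}
\begin{enumerate}
\item If $\mu$ is excluded at $a$, then $a$ is not $(\mu+\nu)$-convex for any dominant coweight $\nu$.
\item If $a$ is not $\mu$-convex, there is a test pair such that $\lambda$ is dominant, $p\uparrow q$ fails, and
\begin{equation}\label{blocked}
\lambda+t\alpha^\vee\notin\cP_\mu\quad\text{for every step }p\to p+t\alpha^\vee.
\end{equation}
\end{enumerate}
In particular, $\mu$-convexity of $a$ depends only on $\tW a$.
\end{prop}

The idea behind \eqref{blocked}, of enlarging a permissible element by reflections, comes from \cite{KR}.

\begin{proof}
(1) Since $\cP_\mu+\nu\subseteq\cP_{\mu+\nu}$, a test pair for $\mu$ is one for $\mu+\nu$. So we may take $\nu=0$. After translating the pair by a coweight, $q=w^{-1}a+\mu$ for some $w\in W$. Then $wp=x(a)$ with $x\in\Wa t_{w\mu}=\Wa t_\mu$, and $x(a)-a=w\lambda$. This $x$ satisfies $(C_a)$ and violates $(B_a)$.

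(2) Choose $x$ satisfying $(C_a)$ and violating $(B_a)$, with $|x(a)-a|$ maximal. Choose $w$ such that $\lambda=w^{-1}(x(a)-a)$ is dominant. Then $p=w^{-1}x(a)$ and $q=w^{-1}a+\mu$ form a test pair.

For $u,u'\in W_{J_a}$, replacing $(x,w)$ by $(uxu',\bar uw)$ only translates the pair by an element of $Q^\vee$. So we may assume that $a-w\xi\in\ba$ and $x(a)-w\xi\in x(\ba)$, where $\xi$ is small, regular and dominant. These two points differ by $w\lambda$. An affine root which vanishes at $x(a)$ and has vector part in $wR_+$ is negative at both of them. Hence $x$ is minimal in $xW_{J_a}$. If $p\uparrow q$ held, $x$ would be admissible by Theorem \ref{HH}(2), which it is not.

Finally consider a step $p\to p+t\alpha^\vee$, given by the reflection $s_{\ta}$ with $\ta=\alpha+k$. Then $\ta$ is negative at $p$, and hence at $p-\lambda=w^{-1}a$. So $x<x':=ws_{\ta}w^{-1}x$, and $x'$ violates $(B_a)$ by Lemma \ref{closed}. The vector $x'(a)-a=w(\lambda+t\alpha^\vee)$ is longer than $\lambda$. By the choice of $x$ it is not in $\cP_\mu$.
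\end{proof}

If $a$ is special or $\mu=0$, every test pair has $q-p\in Q_+^\vee$, so $a$ is $\mu$-convex by \eqref{transl}. This settles type $A$, where all vertices are special.

\subsection{Centers of faces}
Let $M\subseteq\{1,\dots,n\}$ and $\eta\in P_M^\vee$. We say that $\eta$ is \emph{realized} at $a$ if there is $q\in\tW a$ with
$$R_M\subseteq R_q\qquad\text{and}\qquad q-\eta\in\Wa q.$$
This depends only on the class of $\eta$ modulo $Q_M^\vee$. If $\eta$ is realized by $q$, then $-\eta$ is realized by $q-\eta$. If moreover $wR_M=R_{M'}$, then $w\eta\in P_{M'}^\vee$ is realized by $wq$.

\begin{lemma}\label{face}
If $\mu_M$ is realized at $a$ and $\mu_M\notin Q_M^\vee$, then $\mu$ is excluded at $a$.
\end{lemma}

\begin{proof}
The vector $\mu-\mu_M$ is the barycenter of $W_M\mu$. So $(q-\mu_M,q)$ is a test pair. A sequence of steps from $q-\mu_M$ to $q$ could involve only roots of $R_M$. Retracing it from $q$, we see that all its points are integral on $R_M$ and all its coefficients $t$ are integers. This would give $\mu_M\in Q_M^\vee$.
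\end{proof}

\subsection{Lattice points of $\cP_\mu$}
For $z\in V$, put $R(z)=\{\alpha\in R\mid\langle\alpha,z\rangle\ge0\}$. The next lemma is a variant of arguments of Broer \cite{Br} and Gashi \cite{Ga}.

\begin{lemma}\label{round}
Let $\nu\in\mu+Q^\vee$ and $z\in V$. Suppose that
\begin{enumerate}
\item[(i)] $\nu+\sum_{\alpha\in R(z)}\RR_{\ge0}\,\alpha^\vee$ meets $\cP_\mu$;
\item[(ii)] $\langle\alpha,\nu\rangle\ge-1$ for all $\alpha\in R(z)$.
\end{enumerate}
Then $\nu\in\cP_\mu$.
\end{lemma}

\begin{proof}
Acting by $W$, we may assume $z$ is dominant. Then $R(z)=R_+\cup R_M$ for some $M$. Acting by $W_M$, we may assume $\nu$ is $M$-dominant. Write $\mu-\nu=\sum c_k\alpha_k^\vee$ with $c_k\in\ZZ$. By (i), $c_k\ge0$ for $k\notin M$. Hence $\mu-\sum_{k\notin M}c_k\alpha_k^\vee$ is an $M$-dominant element of $\nu+Q_M^\vee$. By (ii), $|\langle\alpha,\nu\rangle|\le1$ for $\alpha\in R_M$, so $\nu$ is the smallest $M$-dominant element of this coset \cite[\S1]{St}. Thus $\nu\preceq\mu$.

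From now on we use only that $\nu\preceq\mu$ and that $\langle\alpha,\nu\rangle\ge-1$ for $\alpha\in R_+$, and we induct on $\sum c_k$. If $\nu$ is dominant we are done. Otherwise $\langle\alpha_k,\nu\rangle=-1$ for some $k$. Then $\langle\alpha_k,\mu-\nu\rangle>0$, so $c_k\ge1$. Therefore $s_k\nu=\nu+\alpha_k^\vee$ has the same two properties, and it lies in $\cP_\mu$ by induction.
\end{proof}

\section{On the classical root systems}\label{classical}

In this section we prove Theorem \ref{main}(2) in types $B_n$, $C_n$ and $D_n$.

In the standard coordinates, $Q^\vee$ is $\ZZ^n$ in type $C$, and is the sublattice of vectors with even sum in types $B$ and $D$. We have $\omega_j=(1^{(j)},0^{(n-j)})$, except that $\omega_n=(\frac12,\dots,\frac12)$ in types $C$ and $D$, and $\omega_{n-1}=\omega_n-e_n$ in type $D$. Fix a non-special vertex $a=a_i=(\frac12^{(i)},0^{(n-i)})$, and put $h=\min(i,n-i)$. The orbit $\Wa a$ is the set $O_i$ of points of $\frac12\ZZ^n$ with exactly $i$ non-integral coordinates. The orbit $\tW a$ is $O_i$ in type $B$, and $O_i\cup O_{n-i}$ in types $C$ and $D$.

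\subsection{Excluded coweights}
Lemma \ref{face} excludes the following coweights. In each case $\mu_M\notin Q^\vee$, the point $q$ is integral on $R_M$, and $q-\mu_M$ has as many non-integral coordinates as $q$.
\begin{enumerate}
\item[(a)] $\omega_j+\omega_l$, if $j+2\le l\le n-1$ and $h\ge2$. Take $M=\{j,l\}$, so that $\mu_M=\frac12(e_j-e_{j+1}+e_l-e_{l+1})$. Take $q\in O_i$ with $q_j=q_{j+1}=0$ and $q_l=q_{l+1}=\frac12$.
\item[(b)] $\omega_j+\omega_n$ in types $C$ and $D$, if $j\le n-3$ and $h\ge2$. Take $M=\{j,n-1,n\}$ in type $C$ and $M=\{j,n\}$ in type $D$. Then $\mu_M=\frac12(e_j-e_{j+1}+e_{n-1}+e_n)$. Take $q$ as in (a) with $l=n-1$.
\item[(c)] $(1^{(j)},0^{(n-j)})$, if $i<j\le n$ in type $B$, or $h<j\le n-1$ in type $D$. Take $M=\{j,\dots,n\}$, so that $\mu_M=e_j$. Take $q=a_i$ in type $B$ and $q=a_h$ in type $D$.
\item[(d)] $2\omega_{n-1}$ and $2\omega_n$ in type $D$, if $n\ge5$. Take $M=\{n-2,n-1,n\}$, so that $\mu_M=e_{n-2}+e_{n-1}\mp e_n$. Take $q=a_h$, noting that $h\le n-3$.
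\end{enumerate}

Suppose $a$ is $\mu$-convex. By Proposition \ref{test}(1), $\mu$ is not the sum of one of these and a dominant coweight. In type $B$, (a) and (c) leave only the entries of Table \ref{tab}. In type $C$, (a) and (b) do the same. In type $D$, the case $j=n-1$ of (c) is $\omega_{n-1}+\omega_n$. With (a) and (b), it shows that $\supp(\mu)$ lies in an edge of the Dynkin diagram. For $n\ge5$, the other cases of (c) together with (d) then leave only the entries of the table.

\subsection{Convexity}
Let $(i,\mu)$ be in Table \ref{tab}, and let $(p,q)$ be a test pair with $\lambda$ dominant. By Proposition \ref{test}(2), it suffices to show $p\uparrow q$.

Put $d=2(q-p)=2(\mu-\lambda)\in\ZZ^n$. Let $\epsilon_r=1$ if $p_r\in\ZZ$ and $q_r\notin\ZZ$, let $\epsilon_r=-1$ in the opposite case, and let $\epsilon_r=0$ otherwise. So $d_r$ is odd exactly when $\epsilon_r\ne0$. The partial sums $S_k=\sum_{r\le k}d_r$ and $E_k=\sum_{r\le k}\epsilon_r$ satisfy
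$$S_k\ge0,\qquad S_k\equiv E_k\pmod 2,\qquad E_n=0.$$
Match the indices with $\epsilon_r=1$ to those with $\epsilon_r=-1$, both taken in increasing order. Exactly $|E_k|$ of the matched pairs $r<s$ satisfy $r\le k<s$. For a matched pair, $p_r\pm p_s\in\frac12+\ZZ$. Hence adding either of $\frac12(e_r\pm e_s)$ is a step, and this can be done for all the pairs in turn.

Suppose first that $\mu=\omega_n$ in type $D$; the case $\omega_{n-1}$ is symmetric. A dominant integral vector $2\lambda\in\cP_{2\mu}$ has the form $(1,\dots,1,0,\dots,0)$. So all $d_r$ lie in $\{0,1\}$, and adding $\frac12(e_r+e_s)$ for every matched pair takes $p$ to $q$.

In the other cases of type $D$ we may assume, using triality if $n=4$, that $\supp(\mu)\subseteq\{j,j+1\}$ with $j<h$. Changing the sign of the last coordinate preserves $\mu$, the orbits and the relation $\uparrow$. So in all three types we may assume that every $\lambda_r$ is non-negative.

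We claim that $S_k\ge|E_k|$ for all $k$. One of the following three arguments always applies. If $h\le1$ or $k\ge n-1$, then $|E_k|\le1$ and the claim follows by parity. If $\mu_1=\dots=\mu_k$, then $d_r\ge0$ for $r\le k$, and so $d_r\ge|\epsilon_r|$ for these $r$. If $\mu_r=0$ for all $r>k$, then $d_r\le0$ for $r>k$, and so
\begin{equation}\label{tail}
S_k=S_n+\sum_{r>k}|d_r|\ge S_n+|E_k|.
\end{equation}

Add $\frac12(e_r-e_s)$ to $p$ for every matched pair, and call the result $p'$. Then $p\uparrow p'$. The vector $y=q-p'$ is integral, and its partial sums $\frac12(S_k-|E_k|)$ are non-negative. In type $D$ we also have $y_n\le0$, because $d_n\le0$. Such a vector lies in $Q^\vee_+$ if $R$ has type $C$, or if its sum $S_n/2$ is even. In these cases we conclude by \eqref{transl}.

Suppose finally that $R$ has type $B$ or $D$ and that $S_n/2$ is odd. In type $B$, let $s$ be the last index with $q_s\notin\ZZ$. Then $s\ge i$, and $q-e_s\to q$ is a step. In type $D$, let $s<n$ be the last index with $q_s-q_{s+1}\notin\ZZ$. Then $s\ge h$, and $q-e_s\uparrow q$ by the two steps $\frac12(e_s\pm e_{s+1})$. In both types $\mu_r=0$ for $r>s$. By \eqref{tail}, the $k$-th partial sum of $y$ is at least $1$ for $k\ge s$. Hence $y-e_s\in Q_+^\vee$, and $p\uparrow p'\uparrow q-e_s\uparrow q$. \qed

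\section{On the exceptional root systems}\label{exceptional}

In this section we finish the proof of Theorem \ref{main}(2).

In type $E$ we normalize coroots to have square length $2$. Expanding $|mq+m\gamma|^2$ for $\gamma\in Q^\vee$ shows:
\begin{equation}\label{norm}
\text{if $mq\in P^\vee$, then $|mq|^2$ modulo $2m$ is constant on $\Wa q$.}
\end{equation}
In $E_8$ the numbers $|\omega_j|^2$ are $4,8,14,30,20,12,6,2$, and $(\omega_4,\omega_8)=6$. We also use that in type $E$, subdiagrams of any one of the types $A_1$, $2A_1$, $A_2$, $A_3$, $A_4$, $D_5$ are conjugate under $W$ \cite[\S2.3 and App.~A]{GP}.

\subsection{Type $E$ with $m_i\ge3$, and the vertex $a_2$ of $F_4$}
We show that every fundamental coweight is excluded at these vertices. Consider the following data.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
R&a&q=\omega_k/m&M&\eta&c\\ \hline
E_6&a_4&\omega_4/3&\{1,3\}&\frac13(2\alpha_1^\vee+\alpha_3^\vee)&2/3\\
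E_7&a_4&\omega_4/4&\{2\}&\frac12\alpha_2^\vee&3/4\\
E_8&a_3&\omega_3/4&\{1\}&\frac12\alpha_1^\vee&3/4\\
E_8&a_4&\omega_4/6&\{1,3\}&\frac13(\alpha_1^\vee+2\alpha_3^\vee)&5/6\\
E_8&a_5&\omega_5/5&\{1,2,3,4\}&\frac15(4\alpha_1^\vee+3\alpha_3^\vee+2\alpha_4^\vee+\alpha_2^\vee)&3/5\\
E_8&a_5&\omega_5/5&\{1,2,3,4\}&\frac15(2\alpha_1^\vee+4\alpha_3^\vee+6\alpha_4^\vee+3\alpha_2^\vee)&7/5\\
F_4&a_2&\omega_2/3&\{3,4\}&\frac13(2\alpha_3^\vee+\alpha_4^\vee)&5/3\\
F_4&a_2&\omega_3/3&\{1,2\}&\frac13(2\alpha_1^\vee+\alpha_2^\vee)&2/3
\end{array}
$$
We have $q=a$ except in the last row. There $R_q$ contains $\alpha_1,\alpha_2,\alpha_4$ and $\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$, and $q$ has order $3$, so $q\in\Wa a_2$ by \S\ref{orbits}. Pairing with the simple roots gives $q-\eta\equiv c\,\omega_k$ modulo $P^\vee$. As $c$ has denominator $m$, it follows that $R_{q-\eta}=R_q$. No other vertex of $\ba$ has a root system of this type, so $q-\eta\in\Wa q$. Thus $\eta$ is realized at $a$.

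The class in the first row is also realized by any point of $E_7$ or $E_8$ whose projection to the span of $E_6$ is the vertex $a_4$ of $E_6$. Take $q=\omega_4/3$ in $E_7$, and $q=\omega_4/3$ or $(\omega_4+\omega_8)/3$ in $E_8$. Then $R_q$ contains a subsystem $3A_2$ of $E_6$ and the root $\alpha_7$. In $E_8$ it also contains $\alpha_8$, respectively $\alpha_2+\alpha_3+2\alpha_4+\alpha_5+\dots+\alpha_8$. So $q$ is conjugate to a vertex with $m_i=3$. In $E_7$ the two such vertices are conjugate under $\tW$. In $E_8$ we have $|3q|^2=30$, respectively $44$, so by \eqref{norm} we obtain $a_7$, respectively $a_2$.

For the vertex $a_6$ of $E_8$, use the standard coordinates. Let $q=(\frac12^{(3)},0^{(5)})$ and $\alpha=e_4+e_5$. Both $q$ and $q-\frac12\alpha^\vee$ have root system of type $D_5+A_3$, so both lie in $\Wa a_6$. After conjugating $\alpha$ to a simple root, this realizes the nonzero class of a subdiagram $A_1$.

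Now take negatives and conjugates. At each of our vertices, every node $j$ lies in a subdiagram $M$ of type $A_1$, $A_2$ or $A_4$ all of whose nonzero classes are realized. The class of $(\omega_j)_M$ is nonzero, so $\omega_j$ is excluded by Lemma \ref{face}. Hence these vertices are $\mu$-convex only for $\mu=0$.

\subsection{Type $E$ with $m_i=2$}
There are five orbits $\tW a$. For each we list a representative $q=\omega_k/2$ and a subdiagram of type $D_{r+1}$ with first node $k$. The representatives in $E_8$ are identified by \eqref{norm}, since every point of order $2$ is conjugate to $a_1$ or $a_8$.
$$
\begin{array}{c|c|c|c|c|c}
R&a&R_a&q&D_{r+1}&r\\ \hline
E_6&a_2,a_3,a_5&A_1+A_5&\omega_2/2&\{2,\dots,5\}&3\\
E_7&a_2&A_7&\omega_2/2&\{2,\dots,5\}&3\\
E_7&a_1,a_6&A_1+D_6&\omega_6/2&\{2,\dots,6\}&4\\
E_8&a_1&D_8&\omega_6/2&\{2,\dots,6\}&4\\
E_8&a_8&A_1+E_7&\omega_7/2&\{2,\dots,7\}&5
\end{array}
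$$
In coordinates $e_0,\dots,e_r$ for $D_{r+1}$, the point $q$ projects to $\frac12e_0$. The two steps $\frac12(e_0\pm e_r)$ take $q$ to $q+e_0$, which is congruent to $q-e_r$ modulo $Q^\vee$. So $q$ realizes the class of $e_r$ for each of the subdiagrams $D_2\subset\dots\subset D_r$, where $D_2=2A_1$ and $D_3=A_3$. By conjugacy and Lemma \ref{face}, the following are excluded:
\begin{itemize}
\item $\omega_j+\omega_l$ for distinct non-adjacent nodes $j,l$, using $2A_1$;
\item $\omega_j$ if $j$ is not an end node, using an $A_3$ with $j$ in the middle;
\item $2\omega_j$ if $j$ is an end node, using an $A_3$ with $j$ at one end;
\item $\omega_2$ if $r\ge4$, using $D_4$ and the longest element of $W_{\{1,\dots,5\}}$, which exchanges the nodes $5$ and $2$;
\item $\omega_1$ if $r=5$, using the subdiagram $\{1,\dots,5\}$.
\end{itemize}
This leaves exactly the entries of Table \ref{tab}.

Let $\mu=\omega_j$ be such an entry, and suppose $a$ is not $\mu$-convex. Take $(p,q)$ as in Proposition \ref{test}(2). Then $d=2(q-p)=2\mu-2\lambda$ is a nonzero element of $Q_+^\vee$. Let $M$ be the set of $k$ such that $\alpha_k^\vee$ occurs in $d$. For $k\in M$, apply Lemma \ref{round} to $2\mu$, with $\nu=2\lambda+\alpha_k^\vee$ and $z$ regular dominant. It gives $\lambda+\frac12\alpha_k^\vee\in\cP_\mu$. By \eqref{blocked}, $p\to p+\frac12\alpha_k^\vee$ is not a step. Hence $R_M\subseteq R_p$.

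If $d'$ were the part of $d$ on a component of $M$ not containing $j$, we would have $|d'|^2=(d',d)=-2(d',\lambda)\le0$. So $M$ is connected and has $j$ as an end node. Moreover $2\mu_M-d$ is $M$-dominant.

If $M$ has type $A$, this forces $d=\alpha_j^\vee$. Then $|2q|^2-|2p|^2=4\langle\alpha_j,p\rangle+2$, contradicting \eqref{norm}.

Suppose $M$ does not have type $A$. As $R_M\subseteq R_p$, we are not in the first two rows. In the last row $j=8$, so $M$ would contain $D_7$, which does not embed in $A_1+E_7$. In the other two rows $j\ne2$. So $M$ has type $D_s$ with $s\ge5$, and $\mu_M=e_1$ in coordinates for $D_s$. The dominant elements of $Q_M^\vee$ strictly below $2e_1$ are $e_1+e_2$ and $0$. Since $d$ involves all of $M$, we get $d=2e_1$, that is, $q=p+e_1$.

Now $D_s$ is a coordinate subsystem of the factor $D_6$ or $D_8$ of $R_p$, so $e_1$ is integral on $R_p$. The points integral on $R_p$ form a lattice containing $P^\vee$ with index $2$. Neither $p$ nor $e_1$ lies in $P^\vee$, the latter because $P^\vee$ has no vector of length $1$. Hence $q\in P^\vee$, a contradiction.

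\subsection{The other vertices of $F_4$}
Identify $V=\RR^4$ with its dual. The simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$ and $\frac12(1,-1,-1,-1)$, and
$$\omega_1=(1,1,0,0),\quad\omega_2=(2,1,1,0),\quad\omega_3=(3,1,1,1),\quad\omega_4=(2,0,0,0).$$
We have $(m_1,\dots,m_4)=(2,3,4,2)$. The long roots form a system $D_4$, whose coroot lattice is $Q^\vee=P^\vee$. Let $\Gamma=\ZZ R=\ZZ^4\cup(\frac12+\ZZ)^4$.

\smallskip
\noindent{\bf The vertex $a_4=e_1$.} For a test pair, $p$ and $q$ are vectors of $\Gamma$ of odd square length. So $q-p\in\gamma+Q_+^\vee$ with $\gamma\in\{0,\alpha_3,\alpha_4,\alpha_3+\alpha_4\}$. If $\gamma\ne0$, it is a short root and $|p+\gamma|^2$ is odd. Then $(p,\gamma)\in\frac12+\ZZ$, so $p\to p+\gamma=p+\frac12\gamma^\vee$ is a step. Thus $p\uparrow q$ by \eqref{transl}, for every $\mu$.

\smallskip
\noindent{\bf The vertex $a_1=(\frac12,\frac12,0,0)$.} The orbit $O_2$ of type $D_4$ is the set of $q\in\frac12Q^\vee$ with $|2q|^2\equiv2\pmod4$. It is $W$-stable, so it equals $\Wa a_1$. The point $a_1$ realizes $e_4$ for $M=\{3\}$ and for $M=\{2,3\}$, and $\alpha_4$ is conjugate to $\alpha_3$. So $\omega_3$, $\omega_2$ and $\omega_4$ are excluded. If $\mu$ is a multiple of $\omega_1$, then $\cP_\mu$ is the same for $F_4$ and $D_4$. Hence so are the test pairs, and $p\uparrow q$ by \S\ref{classical}.

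\smallskip
\noindent{\bf The vertex $a_3=\frac14(3,1,1,1)$.} Its $W$-conjugate $(\frac12,\frac12,\frac12,0)$ realizes $e_4$ for $M=\{3\}$, because $O_3$ is a single orbit of the affine Weyl group of $D_4$. So $\omega_3$ and $\omega_4$ are excluded.

Let $\mu=\omega_2$ or $2\omega_1$. Take $q=\frac14(3,-1,-1,-1)$ and the dominant vector $\lambda=(2,\frac12,\frac12,\frac12)\preceq\mu$. Then $p=q-\mu+\lambda$ is $a_3-(0,1,1,0)$ or $a_3-(0,2,0,0)$, so $(p,q)$ is a test pair. Suppose $p\uparrow q$. Since $p_1=q_1$, the steps use only the roots $e_r\pm e_s$ and $e_r$ with $r,s\ge2$. None of them decreases the sum of the last three coordinates, and in total this sum increases by $\frac12$. Consider the last step whose root is not of the form $e_r-e_s$. At its endpoint the last three coordinates are all congruent to $-\frac14$ modulo $\ZZ$. So it has $t\ge\frac12$ if its root is $e_r+e_s$, and $t\ge\frac34$ if its root is $e_r$. It increases the sum by $2t\ge1$, which is impossible. Thus $\omega_2$ and $2\omega_1$ are excluded.

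It remains to treat $\mu=\omega_1$. Suppose $(p,q)$ is as in Proposition \ref{test}(2). Put $X=2p$, $\Lambda=2\lambda$ and $d=2\mu-\Lambda$. These lie in $\Gamma$, and
$$|X|^2\equiv|X+d|^2\equiv3\pmod 4.$$
For a positive root $\gamma$, the move $p\to p+\frac12\gamma$ is a step exactly when $|X+\gamma|^2\equiv|X|^2\pmod4$. For long $\gamma$ this means that $(X,\gamma)$ is odd, and for short $\gamma$ that $2(X,\gamma)\equiv3\pmod4$. In particular $d$ is neither a positive root nor an element of $Q^\vee_+$.

The polytope $\cP_{2\mu}$ is given by $|v_r|\le2$ and $\sum|v_r|\le4$. It contains eight dominant points of $\Gamma$. We have just ruled out $(2,2,0,0)$, $(2,1,1,0)$, $(2,1,0,0)$, $(1,1,0,0)$ and $0$. For the other three we use \eqref{blocked}.
\begin{itemize}
\item $\Lambda=(1,0,0,0)$. Here $\Lambda+\gamma\in\cP_{2\mu}$ for all long $\gamma$. So the $X_r$ are integers of the same parity, and $|X|^2\equiv0\pmod4$, a contradiction.
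\item $\Lambda=(2,0,0,0)$. Here $\Lambda+e_r\pm e_s\in\cP_{2\mu}$ for $2\le r<s$. So $X_2,X_3,X_4$ are integers of the same parity. They are odd, as $|X|^2\equiv3\pmod 4$. Then $p\to p+e_2=q$ is a step, a contradiction.
\item $\Lambda=\frac12(3,1,1,1)$. Here $\Lambda+\gamma\in\cP_{2\mu}$ for $\gamma=e_2-e_3$, $e_2-e_4$, $\alpha_4$ and $\alpha_4+e_2$. Put $A=2(X,\alpha_4)$. Then $X_2\equiv X_3\equiv X_4\pmod2$, and neither $A$ nor $A+2X_2$ is $3$ modulo $4$. Since $d=\alpha_4+2e_2$, we also have $A+4X_2\equiv1\pmod4$. So $X_2$ is neither in $\frac12+\ZZ$ nor odd. Thus $X_2,X_3,X_4$ are even, contradicting $|X|^2\equiv3\pmod4$.
\end{itemize}
Therefore $a_3$ is $\omega_1$-convex.

\subsection{Type $G_2$}
Here $P^\vee=Q^\vee$ and $(m_1,m_2)=(3,2)$. Let $(p,q)$ be a test pair. By \eqref{transl} we may assume $q-p\notin Q^\vee$.

The orbit of $a_1$ consists of two classes modulo $Q^\vee$, which are exchanged by $s_1$. So for this vertex $q-p=t\alpha_1^\vee+c\,\alpha_2^\vee$, with $t>0$, $t+\langle\alpha_1,p\rangle\in\ZZ$ and $c\in\ZZ_{\ge0}$. Hence $p\uparrow q$.

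For the vertex $a_2$, both $2p$ and $2q$ lie in $Q^\vee$ and not in $2Q^\vee$. We have $q-p\in\frac12\gamma^\vee+Q_+^\vee$, where $\gamma^\vee$ is one of the coroots $\alpha_1^\vee$, $\alpha_2^\vee$, $\alpha_1^\vee+\alpha_2^\vee$. The kernel of $\gamma$ on $Q^\vee/2Q^\vee$ is $\{0,\gamma^\vee\}$, which does not contain $2p$. So $p\to p+\frac12\gamma^\vee$ is a step, and $p\uparrow q$.

This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{lift}}\label{lift_sec}

\subsection{}
By Lemma \ref{closed}, $\Perm^J(\mu)$ is a union of double cosets of $W_J$, and it contains $\Perm(\mu)$. Let $x\in\Perm^J(\mu)$ be minimal in $W_JxW_J$. We must show that $x\in\Perm(\mu)$.

Suppose not. Let $K\subseteq J$ be a connected component of the set of nodes $j$ with $x(a_j)-a_j\notin\cP_\mu$. Let $j\in K$, to be chosen below, and put $v=a_j$. For $u,u'\in W_K$ we have $x\le u^{-1}xu'$. So Lemma \ref{closed} gives
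\begin{equation}\label{outside}
y'-y\notin\cP_\mu\qquad\text{for all }y\in W_Kv,\ y'\in xW_Kv.
\end{equation}

Let $b$ be the barycenter of $W_Kv$. Since the inverse of the Cartan matrix of $K$ has positive entries,
$$b=v-\sum_{k\in K}t_k\alpha_k^\vee\qquad\text{with all }t_k>0.$$
Thus $\ta_l(b)$ is positive if $l\notin K$ is adjacent to $K$, and is zero otherwise. So $b$ is a convex combination of vertices $a$ at which $(C_a)$ holds, and
$$\lambda:=x(b)-b\in\cP_\mu.$$
The stabilizer of $b$ in $\Wa$ is $W_K\times W_{K'}$, where $K'$ consists of the nodes neither in $K$ nor adjacent to it. The group $W_{K'}$ fixes $v$.

\subsection{}
We first show that $K$ contains no special node. Suppose $m_j=1$. Then $\nu=x(v)-v$ lies in $\mu+Q^\vee$. We verify the hypotheses of Lemma \ref{round} for $z=\lambda$; this will contradict \eqref{outside}.

We have $\lambda=\nu+\sum t_k(\alpha_k^\vee-\bar x\alpha_k^\vee)$. For $k\in K$, the minimality of $x$ gives
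$$\langle\alpha_k,\lambda\rangle=\ta_k(x(b))\ge0,\qquad\langle-\bar x\alpha_k,\lambda\rangle=\ta_k(x^{-1}(b))\ge0.$$
This proves (i). If (ii) fails for $\alpha$, some affine root $\ta$ with vector part $\alpha$ is positive at $v$ and negative at $x(v)$. It separates $\ba$ from $x(\ba)$, so $\ta(b)\ge0\ge\ta(x(b))$. As $\langle\alpha,\lambda\rangle\ge0$, we get $\ta(b)=0$. The reflection $s_{\ta}$ fixes $b$ and not $v$, so it lies in $W_K$. But $s_{\ta}x<x$, contrary to minimality. This proves (ii).

It follows that $K\subseteq\{1,\dots,n\}$. If equality held, then $x\le t_{x(0)}$ with $x(0)\in\cP_\mu$, and $x$ would be permissible by Lemma \ref{closed}. So $K$ has type $A$, $B$, $C$, $D$, $E_6$ or $E_7$.

\subsection{}
We can now choose an end node $j$ of $K$ such that the convex hull $\Pi$ of $W_Kv$ is a regular simplex (type $A$), a cross-polytope (types $B,C,D$), or a Gosset polytope $2_{21}$ or $3_{21}$ (types $E_6$, $E_7$). Its edges are the $W_K$-translates of the segment from $v$ to $s_jv$. Rescale the inner product so that $\beta=v-s_jv=\alpha_j^\vee/m_j$ has square length $2$.

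Write $\rho$ for the square of the circumradius. It equals $r/(r+1)$ for an $r$-simplex, $1$ for a cross-polytope, $\frac43$ for $2_{21}$ and $\frac32$ for $3_{21}$. The proper faces of these polytopes are simplices, except for some facets of the Gosset polytopes, which are cross-polytopes \cite[\S11.8]{Cox}.

Let $L$ be the lattice generated by $W\beta$. It is the coroot lattice of a root system $R'$ with Weyl group $W$, in which $\beta$ is a shortest coroot. Namely, the coroots of $R'$ are the vectors
$$\max\bigl(1,|\alpha_j^\vee|^2/|\alpha^\vee|^2\bigr)\,\alpha^\vee/m_j,\qquad\alpha\in R.$$
Every simple affine reflection other than $s_j$ fixes $v$, so $\Wa v\subseteq v+L$. In particular $Q^\vee\subseteq L$. Hence $\mu-s_\alpha\mu\in L$ for all $\alpha$, which means that $\mu$ is a coweight of $R'$. The vectors in \eqref{outside} all lie in $\mu+L$.

Consider the polytope $Z=\{c'-c\mid c\in\Pi,\ c'\in x\Pi\}$. It contains $\lambda$. Its edges are parallel to edges of $\Pi$ or $x\Pi$, hence to coroots. Let $z$ be its point of minimal length. (This use of the shortest point is modeled on the theory of polymatroids \cite{Fu}.)

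\begin{lemma}\label{far}
Let $\nu=y'-y$ be as in \eqref{outside}. If $(\nu-z,z)=0$, then $|\nu-z|^2\ge2$.
\end{lemma}

\begin{proof}
The point $\nu$ lies in the face $F$ of $Z$ on which $(\,\cdot\,,z)$ is minimal. Each edge of $Z$ leaving a vertex of $F$ has direction $\alpha^\vee$ with $\alpha\in R(z)$. For the edges of $F$, both $\alpha$ and $-\alpha$ lie in $R(z)$. Hence $Z\subseteq\nu+\sum_{\alpha\in R(z)}\RR_{\ge0}\,\alpha^\vee$. As $\lambda\in Z$, hypothesis (i) of Lemma \ref{round} holds for $R'$.

The roots of $R'$ have length at most $\sqrt2$. If $|\nu-z|^2<2$, then the integer $\langle\alpha',\nu\rangle$ exceeds $-2$ for all $\alpha'\in R'(z)$. Lemma \ref{round} then gives $\nu\in\cP_\mu$, contradicting \eqref{outside}.
\end{proof}

\subsection{}
Choose an extreme point $(c,c')$ of the set $\{(c,c')\in\Pi\times x\Pi\mid c'-c=z\}$. Let $G$ and $G'$ be the faces containing $c$ and $c'$ in their relative interiors. Let $o,o'$ be their centers and $U,U'$ their direction spaces. Extremality gives $U\cap U'=0$. Since $z$ is shortest, it is orthogonal to $U+U'$. So Lemma \ref{far} applies to all vertices $y$ of $G$ and $y'$ of $G'$.

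Write $c=\sum\tau_yy$ and $c'=\sum\tau'_{y'}y'$ as convex combinations of these vertices, with all coefficients positive. Then
\begin{equation}\label{variance}
2\le\sum_{y,y'}\tau_y\tau'_{y'}\,|y'-y-z|^2=\rho(G)+\rho(G')-|c-o|^2-|c'-o'|^2.
\end{equation}
We derive a contradiction in each case.

\smallskip
\noindent{\bf Case 1: $\Pi$ is a simplex.} Then $\rho(G)+\rho(G')<2$.

\smallskip
\noindent{\bf Case 2: $\Pi$ is a cross-polytope, and $K$ is not of type $A$.} Now \eqref{variance} forces $G=\Pi$, $G'=x\Pi$, $c=b$ and $c'=x(b)$, so $z=\lambda$. It also forces $|y'-y-z|^2=2$ for all $y,y'$, so $U\perp U'$. The group $xW_Kx^{-1}$ fixes $x(b)$, and since $\lambda\perp U'$ it fixes $b$. Since $U\perp U'$, it is a reflection subgroup of $W_{K'}$.

Recall that $K$ has no special node. So either $R$ is exceptional, or $R$ has type $B_n$ and $K$ contains the double bond. In the first case $K$ contains the only branch node or multiple bond of the affine diagram, so all components of $K'$ have type $A$. In the second case $K'$ is simply laced. In neither case does $W_{K'}$ have a reflection subgroup of the type of $K$.

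\smallskip
\noindent{\bf Case 3: $\Pi$ is a Gosset polytope.} A face with $\rho\ge1$ has dimension at least $5$, and $\dim G+\dim G'\le n\le8$. So one of $G,G'$ is a simplex, and by \eqref{variance} the other is the whole Gosset polytope. Then $\rho(G)+\rho(G')$ is at most $\frac43+\frac23$ or $\frac32+\frac12$. Equality must hold throughout. Hence $R=E_8$, $U+U'=V$ and $z=0$, and $o=c=c'=o'$. In particular $x\in\Wa$, and either $x(b)$ or $x^{-1}(b)$ lies on a proper face of $\Pi$.

Any point of $\Pi$ has a $W_K$-conjugate on which the $\ta_k$, $k\in K$, are non-negative. This conjugate lies in $v-\sum_{k\in K}\RR_{\ge0}\,\alpha_k^\vee$, so the other $\ta_l$ are non-negative on it too. Thus it lies in the closure of $\ba$, which is a strict fundamental domain for $\Wa$. It follows that the only point of $\Wa b$ in $\Pi$ is $b$, which lies on no proper face. This contradiction proves Theorem \ref{lift}. \qed

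\begin{Remark}\label{onesided}
In contrast with Theorem \ref{HH}(1), $\Perm^J(\mu)$ can be larger than $\Perm(\mu)W_J$. In type $D_4$, take $\mu=(1,1,1,0)$, $a=a_2$ and $J=J_a$. The elements $x\in\Wa t_\mu$ with $x(a)=a+(1,1,0,0)$ form a coset of $W_J$ in $\Perm^J(\mu)$. For each of them, $x(0)$ is a point of $\mu+Q^\vee$ at distance $|a|$ from $x(a)$. So it is $(2,1,0,0)$ or $(1,2,0,0)$, and neither lies in $\cP_\mu$.
\end{Remark}

\section{The case of reductive groups}\label{groups}

Let $G$ be a connected reductive group over the completed maximal unramified extension of a nonarchimedean local field. Let $\{\mu\}$ be a geometric conjugacy class of cocharacters. The Iwahori--Weyl group of $G$ contains the affine Weyl group $\Wa(\Sigma)$ of a reduced root system $\Sigma$. For $J$ with $W_J$ finite, the sets $\Adm^J(\{\mu\})$ and $\Perm^J(\{\mu\})$ of \cite[\S3]{Ra}, viewed as unions of double cosets, lie in a single coset $\Wa(\Sigma)\tau$.

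The action on the apartment of the adjoint group identifies this coset with $\Wa(\Sigma)t_{\bar\mu}$, for a dominant coweight $\bar\mu$ of $\Sigma$. The identification respects the Bruhat order, and it carries the two sets to $\Adm^J(\bar\mu)$ and $\Perm^J(\bar\mu)$; compare \cite[\S8]{HH}. These are the products of the corresponding nonempty sets for the irreducible components of $\Sigma$. So Theorems \ref{main} and \ref{lift} give the following.

\begin{theorem}
We always have $\Perm^J(\{\mu\})=W_J\Perm(\{\mu\})W_J$. The equality $\Adm^J(\{\mu\})=\Perm^J(\{\mu\})$ holds if and only if, in each irreducible component of $\Sigma$ where $\bar\mu$ is nonzero, every non-special vertex of the facet of type $J$ occurs with that component of $\bar\mu$ in Table \ref{tab}.
\end{theorem}

\begin{Remark}
Suppose that $G_{\rm der}$ is simply connected and that the inertia coinvariants of $\pi_1(G)$ are torsion-free. Louren\c co, Richarz, Viehmann and Wedhorn \cite[Thm.~1.4]{LRVW} give a reduced list of lattice conditions which defines the v-sheaf local model whenever the admissible and permissible loci agree. The theorem above determines when this hypothesis holds. For example, for the minuscule coweights of split $E_6$ and $E_7$, it holds exactly when all vertices $a_i$ of the facet have $m_i\le2$.
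\end{Remark}

\end{document}
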